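\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\memb}{\mathsf{memb}}
\newcommand{\origin}{\mathsf{o}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Complexity of Minimum-Membership Covering by Halfplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of points and $H$ a set of halfplanes in $\reals^2$,
with $n$ objects in total. The \emph{membership} of a cover
$Z\subseteq H$ of $S$ is the largest number of halfplanes of $Z$ that
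contain one point of $S$. Let $\opt$ be the minimum membership of a
cover. A PTAS and an $n^{O(\opt)}$-time exact algorithm are known, but
it was open whether $\opt$ can be computed in polynomial time. We prove
that this problem is NP-hard, even for lower halfplanes, and that under
the Exponential Time Hypothesis (ETH) both known algorithms have
asymptotically optimal exponents.

We also show that only the last unit is hard. A cover of membership at
most $\opt+1$ can be computed in $O(n\log^3 n)$ time for lower
halfplanes, and in $O(n^2\log^2 n)$ time in general. Finally, we give an
$n^{O(\sqrt n)}$-time exact algorithm, whose exponent is optimal under
ETH up to a logarithmic factor.
\end{abstract}

\section{Introduction}

Geometric set cover usually asks for a cover that uses few objects. In
applications such as interference reduction in wireless networks, it is
more important that no point is covered too often. Kuhn
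et~al.~\cite{KRWWZ05} introduced \emph{minimum-membership set cover} to
capture this requirement, and Erlebach and van Leeuwen~\cite{EL08}
studied its geometric version. The input is a point set $S$ and a family
$H$ of regions. The goal is to choose $Z\subseteq H$ covering $S$ so that
the maximum, over the points of $S$, of the number of chosen regions
containing the point is minimized. In the \emph{generalized}
problem~\cite{BLSX23}, the maximum is taken over a second point set $S'$,
see Definition~\ref{def:memb}.

Halfplanes are a standard example of regions for which covering is
tractable. A cover of minimum size, or of minimum weight, can be computed
in polynomial time~\cite{HL12}. For minimum membership, Bandyapadhyay
et~al.~\cite{BLSX23} gave a PTAS, and their work leaves open whether the
exact problem is in P or is NP-hard. We resolve this question, and we
determine the smallest additive error achievable in polynomial time:
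unless $\mathrm{P}=\mathrm{NP}$, it is exactly one.

\paragraph{Related work.}
For general set systems, minimum membership has a logarithmic
approximation, and this is the best possible~\cite{KRWWZ05}. Dom
et~al.~\cite{DGNW06} studied set systems with the consecutive-ones
property. For unit squares and unit disks it is NP-hard to approximate
the optimum within a factor below two~\cite{EL08}, while unit squares
admit constant-factor approximations~\cite{BLSX23,GS23}. See
\cite{MP21} for other shapes, and \cite{BBL21} for the variant in which
every point of the plane counts toward the membership.

The closest work to ours is~\cite{BLSX23}. For the generalized problem
with halfplanes, it gives an exact algorithm with running time
$n^{O(\opt)}$. It also shows that a minimum-size cover whose union is
locally maximal has membership at most $\opt+2$. Combining the two yields
the PTAS. Since every fixed value of $\opt$ can be handled in polynomial
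time, reductions with constant membership, such as those for squares and
disks, cannot work for halfplanes.

Fast algorithms for the minimum-size problem rely on reductions to one
dimension. Agarwal and Har-Peled~\cite{AH23} used polarity and
circular-arc cover to compute smallest $\eps$-kernels. Wang and
Xue~\cite{WX24} and Liu and Wang~\cite{LW23,LW25} obtained
$O(n\log n)$-time algorithms for covering by lower halfplanes and for
hitting halfplanes. These reductions replace a halfplane by another one
that covers more. Such a replacement can increase the membership, so they
do not preserve our objective.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|l|}
\hline
Membership & Running time & Ref & Remark\\
\hline\hline
$\opt$ & $n^{O(\opt)}$ & \cite{BLSX23} & \\
$(1+\eps)\opt$ & $n^{O(1/\eps)}$ & \cite{BLSX23} & \\
$\opt+2$ & polynomial & \cite{BLSX23} & \\
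\hline
$\opt+1$ & $O(n\log^3 n)$ & Theorem~\ref{thm:lower} & lower halfplanes\\
$\opt+1$ & $O(n^2\log^2 n)$ & Theorem~\ref{thm:general} & \\
$\opt$ & $n^{O(\sqrt n)}$ & Theorem~\ref{thm:exact} & \\
\hline\hline
$\opt$ & NP-hard & Theorem~\ref{thm:hard} & \\
$\opt$ & no $f(\opt)\,n^{o(\opt)}$, no $2^{o(\sqrt n)}$
       & Theorem~\ref{thm:hard} & under ETH\\
$(1+\eps)\opt$ & no $f(\eps)\,n^{o(1/\eps)}$
       & Theorem~\ref{thm:hard} & under ETH\\
\hline
\end{tabular}
\caption{Minimum-membership covering by halfplanes. The algorithms work
for arbitrary $S'$. The lower bounds hold for $S'=S$ and lower
halfplanes.}
\label{tab:results}
\end{table}

\paragraph{Our results.}
Let $n$ be the total number of points and halfplanes. We prove the
following, see also Table~\ref{tab:results}.
\begin{enumerate}[(A)]
\item \textsc{Hardness.} Deciding whether $\opt\le t$ is NP-complete, and
  W[1]-hard with parameter $t$ (Section~\ref{sec:hard}). Under ETH, the
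  exponents of the exact algorithm and of the PTAS of~\cite{BLSX23} can
  be improved by at most a constant factor.
\item \textsc{Additive error one.} A cover of membership at most $\opt+1$
  can be computed in $O(n\log^3 n)$ time for lower halfplanes
  (Section~\ref{sec:lower}), and in $O(n^2\log^2 n)$ time for arbitrary
  halfplanes (Section~\ref{sec:general}).
\item \textsc{Subexponential exact algorithm.} An optimal cover can be
  computed in $n^{O(\sqrt n)}$ time (Section~\ref{sec:exact}).
\end{enumerate}

All three results rest on the same structure. Order the halfplanes of an
irredundant cover along the boundary of their union. The halfplanes that
contain a given point then form a contiguous run. Coverage is a condition
on neighbors in this order, and membership at most $t$ is a condition on
halfplanes that are $t$ positions apart. If the sequence is written in
rows of length $t$, these conditions become the horizontal and vertical
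edges of a \emph{grid}. The reduction in (A) encodes a hard problem on
this grid, and the algorithm in (C) exploits its small width. For (B), we
show that a run that is too long certifies that a specific halfplane
belongs to no good solution, so that this halfplane can be deleted.

\section{Preliminaries}
\label{sec:prelim}

Let $S,S'$ be finite point sets in $\reals^2$, let $H$ be a set of closed
halfplanes whose union contains $S$, and set $n=|S|+|S'|+|H|$. Running
times are in the real RAM model, and general position is not assumed. A
\emph{lower} halfplane has the form $\{y\le\alpha x+\beta\}$. We write
$[k]=\{0,\ldots,k-1\}$.

\begin{definition}
\label{def:memb}
A \emph{cover} is a set $Z\subseteq H$ whose union contains $S$. The
\emph{load} of a point is the number of halfplanes of $Z$ containing it.
The \emph{membership} $\memb(Z)$ is the maximum load of a point of $S'$
(zero if $S'=\emptyset$). The minimum membership of a cover is denoted by
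$\opt$.
\end{definition}

\paragraph{Polarity.}
A halfplane $h$ that avoids the origin $\origin$ can be written as
$\{z\mid\ip{p_h}{z}\ge1\}$ for a unique $p_h\ne\origin$, its \emph{polar
point}. For a set $Z$ of such halfplanes, let $K(Z)$ be the convex hull
of $\origin$ and the polar points of $Z$. A point $z$ is covered by $Z$
if and only if $\max_{p\in K(Z)}\ip{p}{z}\ge1$. Hence, if $Z$ is a cover
and $K(Z')\supseteq K(Z)$, then $Z'$ is a cover too.

\paragraph{Two subroutines.}
Given $n$ arcs that cover a circle, a smallest subset of them that covers
the circle can be found in $O(n\log n)$ time~\cite{LL84,AH23}. We need
the following form of this result.

\begin{lemma}
\label{lem:pierce}
Given a cyclic sequence of at most $n$ elements and at most $n$ nonempty
intervals of it, a smallest set of elements meeting every interval can be
computed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
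Keep one copy of each inclusion-minimal interval, and order these
intervals cyclically by their first elements. If an interval $I$ contains
an element $e$, then so does every interval that starts between the start
of $I$ and $e$, as otherwise that interval would lie inside $I$. So the
intervals containing $e$ are consecutive. Divide a circle into pieces,
one per interval and in the same order. Each element then defines an arc,
and the task is to cover the circle by the fewest arcs.
\end{proof}

The convex hull of a planar point set can be maintained in $O(\log n)$
amortized time per update so that the extreme point in a given direction
is found in $O(\log n)$ time~\cite{BJ02}.

\begin{lemma}
\label{lem:ds}
Consider a sequence of at most $n$ halfplanes that are all lower, or that
all avoid the origin. It can be maintained under deletions, in
$O(n\log^2 n)$ total time, so that the first or last halfplane in a given
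range that contains a query point is found in $O(\log^2 n)$ time.
\end{lemma}
\begin{proof}
Deciding whether some halfplane of a set contains a given point is an
extreme-point query on the coefficient pairs $(\alpha,\beta)$, or on the
polar points. Store a dynamic hull at each node of a balanced tree built
over the sequence. A deletion or a query visits $O(\log n)$ nodes.
\end{proof}

\section{Hardness of exact covering}
\label{sec:hard}

We reduce from \textsc{Grid Tiling}, introduced by
Marx~\cite{Marx07}. An instance consists of integers $k,N\ge2$ and sets
$T_{rc}\subseteq[N]^2$ for $r,c\in[k]$. The question is whether there are
$a_0,\ldots,a_{k-1},b_0,\ldots,b_{k-1}\in[N]$ with $(a_r,b_c)\in T_{rc}$
for all $r,c$. Our geometric gadgets can only enforce inequalities. As in
the reduction to the ordered version of \textsc{Grid
Tiling}~\cite{MS14,CFK15}, we obtain equalities by combining several of
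them.

\subsection{The construction}

Set $t=2k$. We use $t^2$ \emph{cells}, arranged in a $t\times t$ grid.
The cell in row $u\in[t]$ and column $w\in[t]$ has index $i=ut+w$,
\emph{sign} $\sigma_i=(-1)^{u+w}$, and \emph{orientation}
$\rho_i=(-1)^u$. It belongs to the $2\times2$ \emph{block}
$(\lfloor u/2\rfloor,\lfloor w/2\rfloor)$.

A \emph{link} is a pair of adjacent cells: a \emph{horizontal} link
$\{i,i+1\}$ within a row, or a \emph{vertical} link $\{i,i+t\}$. The two
cells of a link have opposite signs. For a link $e=\{i,j\}$, set
$x_e=(i+j)/2$. The \emph{key} of a pair $\pi=(a,b)\in[N]^2$ is
$v(\pi)=Na+b$, and its \emph{label} on $e$ is
\[
\lambda_e(\pi)=
\begin{cases}
v(\pi) & \text{if $e$ lies within a block,}\\
a & \text{if $e$ is horizontal and joins two blocks,}\\
b & \text{if $e$ is vertical and joins two blocks.}
\end{cases}
\]

\paragraph{The halfplanes.}
The \emph{base line} of cell $i$ is the graph of $\ell_i(x)=2ix-i^2$,
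which is tangent to the parabola $y=x^2$. For all $i,j,m$,
\begin{equation}
\label{eq:base}
\ell_m\Bigl(\frac{i+j}{2}\Bigr)=ij+(m-i)(j-m).
\end{equation}
In particular, the crossing point of two base lines lies below exactly
those base lines whose indices are between theirs. For a cell $i$ and a
pair $\pi=(a,b)\in[N]^2$, define the affine function
\[
\varphi_{i,\pi}(x)=b+2N\,v(\pi)\Bigl(\rho_i\,(x-i)+\frac t2\Bigr).
\]
Set $\Delta=5N^3t^2$ and $\eta=1/(8\Delta^2)$. The slope of
$\varphi_{i,\pi}$ has absolute value at most $\Delta$, and
$|\varphi_{i,\pi}(x)|\le\Delta-1$ for $x\in[0,t^2]$. For every block
$(r,c)$, every cell $i$ in it, and every $\pi\in T_{rc}$, the set $H$
contains the lower halfplane
\[
h_{i,\pi}=\{(x,y)\mid y\le\ell_i(x)+\eta\,\sigma_i\,\varphi_{i,\pi}(x)\}.
\]

An affine function has only two degrees of freedom, whereas a cell has up
to four links. The next lemma shows that two are enough, because only the
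\emph{order} of the values at each link matters.

\begin{lemma}
\label{lem:order}
Let $e$ be a link containing the cell $i$. The numbers
$\varphi_{i,\pi}(x_e)$ are integers, and $\lambda_e(\pi)<\lambda_e(\pi')$
implies $\varphi_{i,\pi}(x_e)<\varphi_{i,\pi'}(x_e)$.
\end{lemma}
\begin{proof}
Let $\xi=\rho_i(x_e-i)+t/2$. If $e$ is vertical and joins two blocks, then
$\xi=0$, so $\varphi_{i,\pi}(x_e)=b=\lambda_e(\pi)$. Otherwise
$\xi\in\{(t-1)/2,(t+1)/2,t\}$, so $2\xi$ is a positive integer. In this
case the label is $v(\pi)$ or $a$, and a larger label implies a larger
key. Thus
$\varphi_{i,\pi'}(x_e)-\varphi_{i,\pi}(x_e)\ge 2N\xi-(N-1)>0$.
\end{proof}

\paragraph{The points.}
We use two kinds of points, and $S=S'$ consists of all of them.

The \emph{anchor} of a range of cells $i,\ldots,j$ is the point
$\bigl((i+j)/2,\;ij-1/2\bigr)$. We take the anchor of every single cell
(where $j=i$) and the anchor of every row (where $i=ut$ and $j=ut+t-1$).

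Next, fix a link $e$ and an integer threshold $\theta$ with
$1\le\theta\le\max_{\pi\in[N]^2}\lambda_e(\pi)$. For each cell $i\in e$,
let
\[
\mu_i=\tfrac12+\max\{\varphi_{i,\pi}(x_e)\mid \pi\in[N]^2,\
\lambda_e(\pi)<\theta\}.
\]
Then $|\mu_i|\le\Delta$, and Lemma~\ref{lem:order} gives
\begin{equation}
\label{eq:sep}
\lambda_e(\pi)<\theta\ \Rightarrow\ \varphi_{i,\pi}(x_e)\le\mu_i-\tfrac12,
\qquad
\lambda_e(\pi)\ge\theta\ \Rightarrow\ \varphi_{i,\pi}(x_e)\ge\mu_i+\tfrac12.
\end{equation}
The \emph{test point} $z_{e,\theta}$ is the unique point $(x,y)$
satisfying $y=\ell_i(x)+\eta\sigma_i\mu_i$ for both cells $i\in e$. We
take the test points of all links and thresholds.

\subsection{Correctness}

\begin{lemma}
\label{lem:incidence}
Let $h_{m,\pi}\in H$.
\begin{enumerate}[(i)]
\item The anchor of $i,\ldots,j$ lies in $h_{m,\pi}$ if and only if
  $i\le m\le j$.
\item Let $e=\{i,j\}$ be a link with $i<j$, and let $m\notin e$. Then
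  $z_{e,\theta}\in h_{m,\pi}$ if and only if $i<m<j$.
\item Let $m\in e$. If $\sigma_m=1$, then $z_{e,\theta}\in h_{m,\pi}$ if
  and only if $\lambda_e(\pi)\ge\theta$. If $\sigma_m=-1$, then
  $z_{e,\theta}\in h_{m,\pi}$ if and only if $\lambda_e(\pi)<\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Eq.~\eqref{eq:base}, the boundary of $h_{m,\pi}$ passes above the
anchor at signed height $(m-i)(j-m)+1/2$, up to an error of
$\eta\Delta\le1/8$. The integer $(m-i)(j-m)$ is nonnegative exactly when
$i\le m\le j$.

(ii) Write $z_{e,\theta}=(x,y)$. Subtracting its two defining equations
gives $2(j-i)\,|x-x_e|\le2\eta\Delta$. Hence $|x-x_e|\le\eta\Delta$, and
in particular $x\in[0,t^2]$. The signed height of the boundary of
$h_{m,\pi}$ above $z_{e,\theta}$ is
\[
(m-i)(j-m)+2(m-i)(x-x_e)+\eta\sigma_m\varphi_{m,\pi}(x)-\eta\sigma_i\mu_i .
\]
The last three terms have total absolute value at most
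$2t^2\eta\Delta+2\eta\Delta\le4\eta\Delta^2=1/2$. The first term is a
nonzero integer, and it is positive exactly when $i<m<j$.

(iii) For $m\in e$ the signed height is
$\eta\sigma_m(\varphi_{m,\pi}(x)-\mu_m)$. Since
$|\varphi_{m,\pi}(x)-\varphi_{m,\pi}(x_e)|\le\eta\Delta^2=1/8$, the claim
follows from Eq.~\eqref{eq:sep}.
\end{proof}

\begin{lemma}
\label{lem:reduction}
The \textsc{Grid Tiling} instance has a solution if and only if $H$
contains a cover of $S$ of membership at most $t$.
\end{lemma}
\begin{proof}
Given a solution, choose $h_{i,(a_r,b_c)}$ for every cell $i$ of every
block $(r,c)$. The anchors have load $1$ or $t$. The pairs chosen at the
two cells of a link have the same label, so each test point of the link
lies in exactly one of the two corresponding halfplanes. Its load is
therefore $1$ if the link is horizontal, and $1+(t-1)=t$ if it is
vertical. All loads are between $1$ and $t$, as required.

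Conversely, let $Z$ be a cover of membership at most $t$. The anchors of
the cells force $Z$ to contain at least one halfplane of each cell. The
anchors of the rows then force it to contain exactly one. Consider a link
$e$, and let $\lambda^+$ and $\lambda^-$ be the labels of the pairs
chosen at its positive and negative cells.
\begin{itemize}
\item If $e$ is horizontal, then $\lambda^+\ge\lambda^-$. Otherwise the
  test point with $\theta=\lambda^-$ is not covered.
\item If $e$ is vertical, then $\lambda^+\le\lambda^-$. Otherwise the
  test point with $\theta=\lambda^+$ has load $2+(t-1)>t$.
\end{itemize}
Let $v_{00},v_{01},v_{10},v_{11}$ be the keys chosen in one block,
indexed by the parities of the row and the column. The cells $00$ and
$11$ are positive, so the four links of the block give
\[
v_{00}\le v_{10}\le v_{11}\le v_{01}\le v_{00}.
\]
Thus all the cells of block $(r,c)$ choose the same pair of $T_{rc}$. Two
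adjacent blocks are joined by two links, whose positive cells lie in
different blocks. These links give opposite inequalities between the same
two labels. It follows that horizontally adjacent blocks agree on $a$,
and vertically adjacent blocks agree on $b$. The chosen pairs therefore
form a solution.
\end{proof}

\subsection{Lower bounds}

The construction has $n=O(k^2N^2)$ points and halfplanes. All coordinates
and coefficients are rationals whose numerators and denominators are
polynomial in $kN$. We apply it to two standard encodings.

First, given a graph on the vertex set $[N]$, let
$T_{rr}=\{(a,a)\mid a\in[N]\}$, and for $r\ne c$ let $T_{rc}$ consist of
all ordered pairs of adjacent vertices. A solution is a clique of size
$k$. Finding such a clique is W[1]-hard, and under ETH it cannot be done
in $f(k)N^{o(k)}$ time for any computable $f$~\cite{CHKX06,CFK15}.

Second, take a 3-CNF formula, padded so that it has $k$ variables and $k$
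clauses, and set $N=3$. Let $T_{rc}$ contain every
$(a,b)\in\{0,1\}\times[3]$, except those for which the $b$th literal of
clause $c$ involves variable $r$ and is false when that variable has
value $a$. Solutions exist if and only if the formula is satisfiable.
Under ETH this cannot be decided in $2^{o(k)}$ time, by the
sparsification lemma~\cite{IPZ01}. Here $n=O(k^2)$.

Finally, a $(1+\eps)$-approximation with $\eps=1/(t+1)$ decides whether
$\opt\le t$, and the decision problem clearly lies in NP. We have proved
the following.

\begin{theorem}
\label{thm:hard}
Even if $S=S'$ and all halfplanes are lower, deciding whether
$\opt\le t$ is strongly NP-complete, and W[1]-hard with parameter $t$.
Unless ETH fails, it cannot be decided in $2^{o(\sqrt n)}$ or in
$f(t)\,n^{o(t)}$ time, and no $(1+\eps)$-approximation runs in
$f(\eps)\,n^{o(1/\eps)}$ time, for any computable function $f$.
\end{theorem}

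\section{Additive error one for lower halfplanes}
\label{sec:lower}

Suppose that all halfplanes are lower. We identify a halfplane with the
affine function whose graph bounds it. Among points of $S$ with the same
$x$-coordinate we keep only the highest, and we sort $S$ from left to
right. Given an integer $t\ge0$, the algorithm below either finds a cover
of membership at most $t+1$ or certifies that $\opt>t$.

\paragraph{The algorithm.}
Initially all halfplanes are \emph{alive}, and $s_1$ is the leftmost
point of $S$. Step $j=1,2,\ldots$ is as follows.
\begin{enumerate}[(I)]
\item If $j>t+1$, kill every halfplane that contains a point of
  $S'\cap h_{j-t-1}$.
\item If no alive halfplane contains $s_j$, report failure. Otherwise,
  let $h_j$ be an alive halfplane that contains the longest run of
  consecutive points of $S$ starting at $s_j$.
\item If this run reaches the last point of $S$, return
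  $\{h_1,\ldots,h_j\}$. Otherwise, let $s_{j+1}$ be the first point after
  the run.
\end{enumerate}

\paragraph{Correctness.}
If $q\in S'$ lies in $h_i$, then it lies in no $h_j$ with $j>i+t$. So a
returned cover has membership at most $t+1$. It remains to show that (I)
never kills a halfplane that a good solution still needs.

\begin{lemma}
\label{lem:greedy}
If $\opt\le t$, then the algorithm does not fail.
\end{lemma}
\begin{proof}
Let $O$ be a cover of membership at most $t$. Let $x_j$ be the
$x$-coordinate of $s_j$, and let $g_j\in O$ maximize $g(x_j)$ over
$g\in O$. Then $s_j\in g_j$, and the slopes of $g_1,g_2,\ldots$ are
nondecreasing. We claim that $g_j$ is alive when $h_j$ is to be chosen,
which proves the lemma.

Suppose that $j$ is the first index for which this is false. Then there
are an index $i\le j-t-1$ and a point $q\in S'\cap h_i\cap g_j$. For each
$m<j$, the halfplane $g_m$ is alive when any of $h_1,\ldots,h_m$ is
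chosen. We show that $g_{i+1},\ldots,g_j$ are distinct and that all of
them contain $q$. As there are $j-i\ge t+1$ of them, this contradicts
$\memb(O)\le t$.

If $g_m=g_{m'}$ for some $m<m'\le j$, then $g_m$ attains the upper
envelope of $O$ throughout $[x_m,x_{m'}]$. It thus contains all the
points of $S$ from $s_m$ to $s_{m+1}$, contrary to the choice of $h_m$.
So the halfplanes are distinct.

Now let $i<m<j$. Since $s_{i+1}\in g_{i+1}\setminus h_i$, we have
$g_{i+1}(x_{i+1})>h_i(x_{i+1})$. If the slope of $g_{i+1}$ were at most
that of $h_i$, then $g_{i+1}$ would contain all the points of $S$ from
$s_i$ to $s_{i+1}$. This contradicts the choice of $h_i$, because
$i+1<j$ and so $g_{i+1}$ was alive at that time. Hence $g_{i+1}(x)>h_i(x)$
for all $x\ge x_{i+1}$. Since $g_m$ is highest at $x_m$, and its slope is
between those of $g_{i+1}$ and $g_j$, we get
\[
g_m(x)\ge g_{i+1}(x)>h_i(x)\quad\text{for }x\ge x_m,
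\qquad\text{and}\qquad
g_m(x)\ge g_j(x)\quad\text{for }x\le x_m .
\]
Therefore $q\in h_i\cap g_j\subseteq g_m$.
\end{proof}

\paragraph{Running time.}
Sort $H$ by slope, breaking ties by intercept, and store the alive
halfplanes as in Lemma~\ref{lem:ds}. Keep the unprocessed points of $S'$
in a dynamic hull. To perform (I), extract the unprocessed points that
lie in $h_{j-t-1}$ by extreme-point queries. For each of them, repeatedly
find and delete a halfplane containing it. Over all the steps this takes
$O(n\log^2 n)$ time.

To perform (II), scan $S$ from $s_j$, maintaining the \emph{last} alive
halfplane $h$, in the sorted order, that contains all the scanned points.
If the next point $s$ lies in $h$, nothing changes. Otherwise, any
halfplane that contains the extended run precedes $h$ and contains $s$.
Conversely, a halfplane that precedes $h$ and contains $s$ lies above $h$
everywhere to the left of $s$, so it contains the extended run. We may
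therefore replace $h$ by the last alive halfplane that precedes it and
contains $s$, and the run ends if there is none. This takes $O(1)$
queries per point of $S$.

\begin{lemma}
\label{lem:decide}
For lower halfplanes and an integer $t\ge0$, in $O(n\log^2 n)$ time one
can either compute a cover of membership at most $t+1$ or conclude that
$\opt>t$.
\end{lemma}

Doubling followed by binary search finds, in $O(\log(\opt+2))$ calls, a
value $t$ at which the algorithm succeeds and such that either $t=0$ or
the algorithm fails at $t-1$. In both cases $t\le\opt$, which yields the
main result of this section.

\begin{theorem}
\label{thm:lower}
If all halfplanes are lower, then a cover of membership at most $\opt+1$
can be computed in $O(n\log^2 n\,\log(\opt+2))=O(n\log^3 n)$ time.
\end{theorem}

\section{Additive error one for arbitrary halfplanes}
\label{sec:general}

Arbitrary halfplanes are ordered cyclically, and a sweep can overload the
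points at which it closes up. We instead compute a sequence of
minimum-size covers, and we learn from each one a halfplane to delete.
Until Section~\ref{sec:plane}, we assume that some point lies outside all
the halfplanes, and we take it as the origin.

\subsection{Reduction to circular intervals}

Order $H$ cyclically by the directions of the polar points, breaking ties
in a fixed way. The halfplanes that contain a point $z$ have their
directions in the open half-circle centered at the direction of $z$, and
so they are ordered linearly. If $h$ lies between $g$ and $g'$ within an
open half-circle, then $p_h=\alpha p_g+\beta p_{g'}$ for some
$\alpha,\beta\ge0$.

\begin{definition}
Let $G\subseteq H$ be a cover. For $s\in S$, let $I(s)$ be the interval
of $G$ that runs from the first to the last halfplane of $G$ containing
$s$. A halfplane $h\in G$ is \emph{shadowed} if $h\in I(s)$ and
$s\notin h$ for some $s\in S$. A \emph{canonical cover} of $G$ is a cover
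$Z\subseteq G$ that has minimum size among all covers contained in $G$,
and that has no shadowed halfplane.
\end{definition}

Shadowing is a cyclic version of the pruning rule of Liu and
Wang~\cite{LW23} for line-separable disks. The following lemma is the
analogue of their pruning lemma, and polarity gives it a short proof.

\begin{lemma}
\label{lem:canonical}
Every cover $G$ has a canonical cover, and one can be computed in
$O(n\log^2 n)$ time.
\end{lemma}
\begin{proof}
Among the minimum-size covers $Z\subseteq G$, take one for which $K(Z)$
is inclusion-maximal. Suppose that $h\in Z$ is shadowed because of $s$.
Some $g\in Z\setminus\{h\}$ contains $s$. Let $g'$ be the end of $I(s)$
on the other side of $h$ from $g$, and write
$p_h=\alpha p_g+\beta p_{g'}$ with $\alpha,\beta\ge0$. Both $g$ and $g'$
contain $s$ while $h$ does not, so $\alpha+\beta\le\ip{p_h}{s}<1$. Thus
$p_h$ is a convex combination of $\origin$, $p_g$ and $p_{g'}$, with
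positive weight on $\origin$.

It follows that $Z'=(Z\setminus\{h\})\cup\{g'\}$ satisfies
$K(Z')\supseteq K(Z)$, so $Z'$ is also a minimum-size cover. By
maximality $K(Z')=K(Z)$, and so $p_{g'}\in K(Z)$. But then $p_h$ is not a
vertex of $K(Z)$, and $Z\setminus\{h\}$ is a smaller cover. This
contradiction shows that $Z$ is canonical.

For the computation, find the intervals $I(s)$ using Lemma~\ref{lem:ds}.
Store each $s$ at the $O(\log n)$ nodes of a segment tree that represent
$I(s)$, and compute the convex hull of the points stored at each node. A
halfplane is shadowed exactly when it fails to contain the hull at some
ancestor of its leaf, which is tested in $O(\log^2 n)$ time. An
unshadowed halfplane contains $s$ if and only if it belongs to $I(s)$. So
it remains to apply Lemma~\ref{lem:pierce} to the unshadowed halfplanes.
\end{proof}

\subsection{Deleting the end of a run}

The next lemma refines the exchange argument of~\cite{BLSX23}, which
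accounts for the interior of a run. We gain one unit by restricting
attention to solutions that use a specific end of the run.

\begin{lemma}
\label{lem:end}
Let $Z$ be a canonical cover of $G$, and let $h_1,\ldots,h_m$ be, in
order, the halfplanes of $Z$ containing a point $q$, where $m\ge1$. If
$O\subseteq G$ is a cover and $h_1\in O$, then at least $m-1$ halfplanes
of $O$ contain $q$.
\end{lemma}
\begin{proof}
The claim is obvious for $m\le2$. Otherwise, let
$Z_0=Z\setminus\{h_2,\ldots,h_{m-1}\}$, and let $W$ be the set of points
of $S$ not covered by $Z_0$.

We first show that every $g\in G$ that contains a point $s\in W$ also
contains $q$. The interval $I(s)$ includes some $h_l$ with $1<l<m$. It
includes neither $h_1$ nor $h_m$, since they are unshadowed and do not
contain $s$. So all of $I(s)$, and in particular $g$, lies between $h_1$
and $h_m$. Write $p_g=\alpha p_{h_1}+\beta p_{h_m}$ with
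$\alpha,\beta\ge0$. From $s\in g\setminus(h_1\cup h_m)$ we get
$1\le\ip{p_g}{s}<\alpha+\beta$. Hence $\ip{p_g}{q}\ge\alpha+\beta>1$, and
$q\in g$.

Let $O'$ be the set of halfplanes of $O$ that meet $W$. Then
$Z_0\cup O'$ is a cover contained in $G$, so the minimality of $|Z|$
gives $|O'|\ge m-2$. All the halfplanes of $O'$ contain $q$. So does
$h_1$, which is disjoint from $W$ and is therefore not in $O'$.
\end{proof}

\paragraph{The algorithm.}
Set $G=H$, and repeat the following round as long as $G$ is a cover.
\begin{enumerate}[(I)]
\item Compute a canonical cover $Z$ of $G$. If $\memb(Z)=0$, return $Z$.
\item Find a point $q\in S'$ of maximum load in $Z$, and delete from $G$
  the first halfplane of $Z$ that contains $q$.
\end{enumerate}
At the end, return the cover of smallest membership seen in any round.
Shadowed halfplanes are not deleted, and the shadows are recomputed in
every round.

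\begin{lemma}
\label{lem:origin}
If $H$ does not cover the plane, then a cover of membership at most
$\opt+1$ can be computed in $O(n^2\log^2 n)$ time.
\end{lemma}
\begin{proof}
Let $O$ be an optimal cover. If the algorithm does not return in (I),
then $G$ eventually ceases to be a cover, so some round deletes a
halfplane of $O$. At the start of the first such round we have
$O\subseteq G$, and Lemma~\ref{lem:end} gives
$\opt\ge\memb(Z)-1$ for the cover $Z$ of that round.

There are at most $n$ rounds. All the polar points of $Z$ are vertices of
$K(Z)$, so the load of a point is found by binary search on this polygon
in $O(\log n)$ time. With Lemma~\ref{lem:canonical}, each round takes
$O(n\log^2 n)$ time.
\end{proof}

\subsection{Halfplanes that cover the plane}
\label{sec:plane}

By intersecting the complements of the halfplanes, we can find an
uncovered point, or determine that there is none, in $O(n\log n)$ time.
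Suppose that there is none. We compute the following covers and return
the best one.

First, discard halfplanes one at a time as long as the rest still cover
the plane. This takes $O(n^2\log n)$ time, and by Helly's theorem at most
three halfplanes remain. They form a cover of membership at most $3$,
which suffices if $\opt\ge2$. Second, take all the halfplanes disjoint
from $S'$, provided they form a cover. This handles the case $\opt=0$.

Third, for each $g\in H$ that meets $S'$, let $H_g$ be the set of
halfplanes disjoint from $S'\cap g$. It is computed in $O(n\log n)$ time
from the convex hull of $S'\cap g$. Choose coordinates in which a point
of $S'\cap g$ is the origin and $g=\{y\le\gamma\}$, where $\gamma\ge0$.
All points outside $g$ have $y>0$, and every halfplane of $H_g$ has the
form $\{\alpha x+\beta y\ge1\}$. For $y>0$, the substitution
$(X,Y)=(x/y,1/y)$ turns this inequality into $Y\le\alpha X+\beta$. Thus
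$(S\setminus g,\,S'\setminus g,\,H_g)$ is equivalent to an instance with
lower halfplanes. We run the algorithm of Lemma~\ref{lem:decide} on it
with $t=1$. If it succeeds, then adding $g$ gives a cover of $S$ of
membership at most $2$.

If $\opt=1$, then an optimal cover contains some $g$ that meets $S'$, and
its other halfplanes belong to $H_g$. So the call for this $g$ succeeds.
There are at most $n$ calls, and together with Lemma~\ref{lem:origin}
this gives the result.

\begin{theorem}
\label{thm:general}
For arbitrary halfplanes, a cover of membership at most $\opt+1$ can be
computed in $O(n^2\log^2 n)$ time.
\end{theorem}

\section{Computing an optimal cover}
\label{sec:exact}

Let $m=\min\{|S|,|H|\}$. Some optimal cover $O$ is inclusion-minimal, and
hence $|O|\le m$. If $O$ covers the plane, then $|O|\le3$ by Helly's
theorem, and we find it by brute force. The case $\opt=0$ is checked
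directly. Otherwise, we try a point in each of the $O(n^2)$ open faces of
the arrangement of $H$ as the origin, and discard the halfplanes
containing it. In one of these trials all of $O$ survives.

Add three dummy halfplanes, disjoint from $S\cup S'$, whose polar points
span a triangle with $\origin$ in its interior. The convex hull of the
polar points of $O$ and of the dummies has between $3$ and $m+3$
vertices. The halfplanes of these vertices again form an optimal cover.
It therefore suffices to decide, for all $3\le k\le m+3$ and
$1\le t\le m$, whether there is a convex $k$-gon, with $\origin$ in its
interior, whose vertices are the polar points of a cover of membership at
most $t$.

\begin{lemma}
\label{lem:local}
Such a polygon exists if and only if there are polar points
$p_0,\ldots,p_{k-1}$, with angles strictly increasing in $[0,2\pi)$, that
satisfy the following for every $i$, with indices taken modulo $k$.
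\begin{enumerate}[(i)]
\item $\det(p_i,p_{i+1})>0$, and $p_{i-1},p_i,p_{i+1}$ make a strict left
  turn.
\item If $s\in S$ and
  $\ip{p_i}{s}\ge\max\{\ip{p_{i-1}}{s},\ip{p_{i+1}}{s}\}$, then
  $\ip{p_i}{s}\ge1$.
\item If $t<k$ and $\det(p_i,p_{i+t})>0$, then no $q\in S'$ has both
  $\ip{p_i}{q}\ge1$ and $\ip{p_{i+t}}{q}\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (i) and the order of the angles say that the points are the
vertices, in counterclockwise order, of a convex polygon with $\origin$
in its interior. A local maximum of a linear function on such a polygon
is a global maximum, so (ii) says that $S$ is covered.

Suppose that (iii) fails for $i$ and $q$. Each vertex between $p_i$ and
$p_{i+t}$ equals $\alpha p_i+\beta p_{i+t}$ with $\alpha,\beta\ge0$. We
have $\alpha+\beta\ge1$, since otherwise it would be an interior point.
So $q$ has load at least $t+1$. Conversely, the vertices $p$ with
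$\ip{p}{q}\ge1$ form a run whose directions lie in an open half-circle.
If the run has more than $t$ vertices, then (iii) fails at its first
vertex.
\end{proof}

This is a constraint satisfaction problem with $k$ variables, each with
$O(n)$ possible values. Every constraint involves a triple
$\{i-1,i,i+1\}$ or a pair $\{i,i+t\}$. We solve it by reordering the
variables so that all the constraints become short.

\begin{lemma}
The conditions of Lemma~\ref{lem:local} can be decided, and a solution
found, in $n^{O(\sqrt k)}$ time.
\end{lemma}
\begin{proof}
Let $\nu=\lceil\sqrt k\rceil$. Two of the residues $0,t,\ldots,\nu t$
modulo $k$ are at cyclic distance at most $k/(\nu+1)\le\nu$. Hence there
is an integer $1\le a\le\nu$ such that $at$ is within $\nu$ of a multiple
of $k$. Place variable $i$ at position $ai\bmod k$ on a cycle of length
$k$. The variables of each constraint then lie in a window of $2\nu+1$
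consecutive positions.

Let $d=\gcd(a,k)\le\nu$. The occupied positions are $d$ apart and hold
$d$ variables each, so a window contains at most $2\nu+1+d=O(\nu)$
variables. Enumerate the assignments to the variables of one window. For
each of them, slide a window once around the cycle, maintaining by
dynamic programming the feasible assignments to the current window. There
are $n^{O(\nu)}$ states in total.
\end{proof}

\begin{theorem}
\label{thm:exact}
For arbitrary halfplanes, a cover of minimum membership can be computed
in $n^{O(\sqrt m)}\le 2^{O(\sqrt n\log n)}$ time, where
$m=\min\{|S|,|H|\}$.
\end{theorem}

\section{Conclusions}

Minimizing the size of a cover by halfplanes is essentially a
one-dimensional problem, but minimizing its membership is
two-dimensional. The exact problem is as hard as tiling a grid, while one
unit of slack makes it solvable in near-linear time for lower halfplanes.
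We do not know whether additive error one can be achieved in near-linear
time for arbitrary halfplanes, or whether the logarithmic gap between the
exponents in Theorems~\ref{thm:hard} and~\ref{thm:exact} can be closed.
Another question concerns the minimum-ply variant~\cite{BBL21}, in which
$S'$ is the whole plane. Theorem~\ref{thm:general} solves it with
additive error one in polynomial time, by taking one point from each
vertex, edge and face of the arrangement, but our reduction does not
apply to it.

\end{document}
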